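\documentclass[aps,pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\title{Lossless rotons and negative refraction in the relativistic Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a relativistic gas of charged bosons refracts light negatively without loss. In one-loop scalar quantum electrodynamics, we prove that every lossless transverse wave has positive group velocity, at all temperatures and densities, so that none carries the index $n_{\rm eff}=-1$ proposed for this gas. Negative refraction occurs instead on the longitudinal plasmon branch, whenever that branch has an undamped roton minimum. For the physical coupling and charge densities up to $10.9\,(mc/\hbar)^3$, we derive a necessary and sufficient condition for this roton, and prove that the condensed gas satisfies it precisely below a temperature $T_r$ strictly smaller than $T_c$. At weak coupling, we obtain the roton phase diagram in closed form at all densities, including self-interactions and quantum photons to leading order. In a dense gas with negligible self-interaction, the roton is absent at $T=0$ and is created by heating.
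\end{abstract}


\maketitle

Spinless charged particles of mass $m$ and their antiparticles, held at temperature $T$ with a net charge density $\eta>0$, form the relativistic Bose gas. On cooling, the chemical potential $\xi$ reaches $m$ at a critical temperature $T_c$, below which a part $\eta^{(c)}$ of the charge occupies the state of zero momentum \cite{HW}. Reis, Cavalcanti, and de Carvalho \cite{RCC} computed the electromagnetic response of this gas at one loop. They assigned it an effective index $n_{\rm eff}=-1$ below the transverse plasmon frequency, and found numerically a roton minimum of the longitudinal plasmon that disappears at $T_c$.

In this letter, we find analytically when the gas carries undamped {\it backward} waves, whose group velocity is opposite to their wavevector. We show that, below the plasma frequency, such waves exist exactly when there is an undamped roton. We set $k_B=\hbar=c=1$, so that the physical coupling is $e^2\simeq4\pi/137$.

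Our results are the following: i) for any $T$, $\eta$, and $e$, all lossless transverse waves are forward, and there is no mode on the light cone, which corrects the first claim of \cite{RCC}; ii) for $e^2\le1/5$ and $\eta\le m^3/e^2$, the condensed gas has a lossless roton if and only if $T<T_r$, where $T_r<T_c$ is the unique root of an explicit equation, and each frequency between the roton gap and the plasma frequency then has exactly one backward wave; iii) light incident from vacuum excites that wave, which at $T=0$ takes more than half of the transmitted power; iv) at weak coupling, two algebraic inequalities give the roton region at all densities, both for the ideal gas and, to leading order, for the interacting theory.

Negative refraction is often discussed in terms of simultaneously negative permittivity and permeability \cite{Veselago}. When the response depends on the wavevector, the splitting into those two functions is not unique, and the relevant quantity in a transparent isotropic medium is the sign of the group velocity \cite{AG}. We adopt that criterion. It applies to longitudinal waves as well: backward longitudinal modes have been studied in composites \cite{SF}, and backward rotons have been detected through quantum evaporation at the surface of superfluid $^4$He \cite{TW}.

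As for the roton, the plasmon dispersion of the relativistic condensate at $T=0$ is long known \cite{KFH}. Hsiao \cite{Hsiao} and Nieves and Sahu \cite{NS} added a self-interaction at tree level, and showed that a minimum and a range of negative group velocity survive if it is weak enough. At $T>0$, there are nonrelativistic studies \cite{HF,DT} and the numerical curves of \cite{RCC}. The inclusion of interactions was left open in \cite{RCC}, and their combination with finite temperature was posed as a problem in \cite{Hsiao}. Result iv) solves that problem at weak coupling.

We start from the model of \cite{RCC}: a classical field coupled to the ideal gas, with a rigid neutralizing background, and with the real part of the vacuum polarization neglected. The occupation numbers $n^\pm=[e^{(E\mp\xi)/T}-1]^{-1}$, where $E^2=p^2+m^2$, enter through the positive measure
\be
d\sigma=\frac{d^3p}{(2\pi)^3E}\left[n^++n^-+(2\pi)^3\eta^{(c)}\delta^{(3)}(\vec p)\right].
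\ee
We denote its total weight by $|\sigma|$, and averages with $d\sigma/|\sigma|$ by $\langle\cdots\rangle$. We also set $\omega_e^2=e^2\eta^{(c)}/m$. For a wave with $q=(\omega,\vec q)$, let $k=|\vec q|$, $z=k^2$, and $s=\omega^2-z$. After the Matsubara sum, the medium part of the polarization tensor reads \cite{KFH,RCC}
\be
\Pi^{\mu\nu}=e^2\!\int\! d\sigma\Big[g^{\mu\nu}-\frac12\sum_\pm\frac{(2p\pm q)^\mu(2p\pm q)^\nu}{s\pm2p\cdot q}\Big].
\ee
We split $\vec p$ into $p_\parallel$ and $\vec p_\perp$ relative to $\vec q$, and write $M^2=m^2+p_\perp^2$. Contracting with the polarization vectors, one finds that transverse waves obey $s=\Pi_T$, and longitudinal waves obey $\epsilon_L\equiv1-F=0$, where
\bea
\label{PiT}
&&\Pi_T=e^2\!\int\! d\sigma\left[1-\frac{2s\,p_\perp^2}{4(p\cdot q)^2-s^2}\right],\\
\label{F}
&&F(\omega,z)=e^2\!\int\! d\sigma\,K,\quad K=\frac{4M^2-s}{4(p\cdot q)^2-s^2}.
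\eea

For $s>4m^2$, waves are damped by pair creation. For $s<0$ and $T>0$, they are Landau damped, since $n^\pm(E)>n^\pm(E+\omega)$ at all energies. We therefore work in the {\it lossless window} $0<s<4m^2$. (At $T=0$, the longitudinal branch continues undamped to $s<0$, as a forward wave with $\omega>\omega_e$.) In the window, $(p\cdot q)^2\ge m^2s$ and $p\cdot q\ge\omega m^2/2E$. The denominators are thus at least $(1-s/4m^2)\omega^2m^4/E^2$, and both responses are smooth up to the light cone.

At $k=0$, isotropy gives $\Pi_T=\omega^2F$, with
\be
\label{F0}
\omega^2F(\omega,0)=e^2\!\int\! d\sigma\left(1-\frac r3\right),\quad r=\frac{4p^2}{4E^2-\omega^2}.
\ee
Here $0\le r<1$, and $F(\omega,0)$ decreases strictly with $\omega$. We call $\omega_0$ the root of $F(\omega,0)=1$, which is the plasma frequency. If there is no root below $2m$, we set $\omega_0=2m$.

We treat the transverse waves first. Introduce rapidities through $(E,p_\parallel)=M(\cosh y,\sinh y)$ and $(\omega,k)=\sqrt s\,(\cosh\chi,\sinh\chi)$. Equation (\ref{PiT}) becomes
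\be
\Pi_T=e^2|\sigma|-2e^2\!\int\!\frac{d^2p_\perp\,p_\perp^2}{(2\pi)^3}\!\int\! dy\,N(y)H(y-\chi),
\ee
where $N=n^++n^-$ and $H(y)=(4M^2\cosh^2y-s)^{-1}$. Clearly $\partial_s\Pi_T\le0$ at fixed $\chi$. Both $N$ and $H$ are even and decrease with $|y|$, a property known to be preserved by convolution \cite{Wintner}. Indeed, for $\chi\ge0$ the $\chi$ derivative of the inner integral is
\be
\int_0^\infty\! dy\,|H'(y)|\,[N(\chi+y)-N(\chi-y)]\le0 .
\ee
Hence $\partial_\chi\Pi_T\ge0$, and $\alpha\equiv\frac12\,d\ln s/d\chi\ge0$ along any solution of $s=\Pi_T$. For $k>0$, it follows that
\be
\frac{d\omega}{dk}=\frac{k+\alpha\omega}{\omega+\alpha k}\ge\frac k\omega>0 .
\ee
Moreover, $s=\Pi_T\ge\Pi_T|_{\chi=0}=sF(\sqrt s,0)$ implies $s\ge\omega_0^2$. No lossless transverse wave exists below $\omega_0$.

In our notation, the effective responses of \cite{RCC} are $\epsilon_{\rm eff}=\mu_{\rm eff}^{-1}=1-\Pi_T/s$, and the wave equation is $s\,\epsilon_{\rm eff}=0$. A photonic mode was inferred there from the factor $s$. That zero is cancelled by the pole of $\epsilon_{\rm eff}$, because $s\,\epsilon_{\rm eff}\to-e^2|\sigma|\ne0$ on the light cone. The region where both effective responses are negative therefore contains no transverse wave. This completes i).

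We next consider the longitudinal waves. In terms of $a=(\omega+k)e^{-y}/2M$ and $b=(\omega-k)e^{y}/2M$, which satisfy $ab<1$,
\be
\label{Kab}
\frac1{4M^2K}=ab+\frac{(a-b)^2}{4(1-ab)} .
\ee
The $a$ derivative of the right side is $b+d+bd^2$, where $d=(a-b)/[2(1-ab)]$. For $b>1/2$, this quadratic in $d$ is positive. For $b\le1/2$, it is positive because $d+b/2=a(1-b^2)/[2(1-ab)]>0$. By symmetry, the $b$ derivative is positive as well. Thus $K$ is positive and decreases with each of $\omega+k$ and $\omega-k$, and so does $F$. For each $k$, the window contains at most one root of $F=1$. Its group velocity $-\partial_kF/\partial_\omega F$ is subluminal and has the sign of $\partial_zF$.

We say that the gas has a {\it lossless roton} if this branch dips below $\omega_0$. To see what that entails, note that $K=e^{2y}/\omega^2$ on the light cone, so that $F(\omega,\omega^2)\ge e^2|\sigma|/\omega^2\ge F(\omega,0)$. For $\omega<\omega_0$, $F$ thus exceeds 1 at both ends of the interval $0\le z\le\omega^2$. Its minimum over the interval decreases strictly with $\omega$, and diverges as $\omega\to0$ by (\ref{Kab}). If the branch dips, it therefore attains a lowest frequency $\Delta>0$ at a wavenumber $0<k_r<\Delta$. For $\Delta<\omega<\omega_0$, $F$ crosses 1 downwards at some $k_-$. Apart from the null set of frequencies where the branch is stationary, this is a backward wave, with index
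\be
\label{index}
n_-(\omega)=-k_-/\omega,\qquad -1<n_-<0 .
\ee
If the branch does not dip, no lossless wave of either polarization exists below $\omega_0$.

To decide between the two cases, we prove that {\it $\partial_z^2F>0$ for $0\le z<\omega^2$ whenever $\omega\le m$}. It suffices to show this for the average $f(z)$ of $K$ over the directions of $\vec p$. Let $A_\pm=\omega(2E\pm\omega)$. From the identity
\be
zK=-1+\frac1{2\omega^2}\sum_\pm\frac{\pm A_\pm^2}{A_\pm\mp z-2p_\parallel k},
\ee
we obtain
\be
k^3f=-k+\sum_\pm\frac{\pm A_\pm^2}{8\omega^2p}\ln\frac{A_\pm\mp z+2pk}{A_\pm\mp z-2pk}.
\ee
One $k$ derivative removes the logarithms. Writing $\partial_k(k^3f)=zR(z)$, and setting $t=p^2/A_-$, $\varrho=A_-/A_+$, and $\bar z=z/A_-$, we have
\bea
\label{fR}
&&f(z)=\int_0^1dx\,x^2R(x^2z),\\
\label{R}
&&2\omega^2R=U(\varrho t,\varrho\bar z)+U(-t,-\bar z),\\
&&U(t,\bar z)=\frac{3+4t-\bar z}{(1-\bar z)^2-4t\bar z}=\sum_{j\ge0}S_j(t)\,\bar z^j .
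\eea
Partial fractions give $S_j(\sinh^2\varphi)=\sinh[(2j+3)\varphi]/\sinh\varphi$. In particular, $S_0=3+4t$, $S_1=5+20t+16t^2$, and $S_2=7+56t+112t^2+64t^3$. The Taylor coefficients of (\ref{R}) in $\bar z$ are
\be
\label{cj}
c_j=\varrho^jS_j(\varrho t)+(-1)^jS_j(-t).
\ee
Both series converge for $z<\omega^2$. Indeed, poles at positive $z$ cannot lie in the window, and the remaining poles, present for $t<1$, have $|z|=A_-\ge\omega^2$.

With $\gamma=E/\omega$, the assumption $\omega\le m$ means $t(2\gamma-1)\le\gamma^2-1$, so that $\gamma\ge t+\sqrt{t^2-t+1}$. Hence $\varrho=(2\gamma-1)/(2\gamma+1)$ is at least $1/3$, and exceeds $0.39$ for $t\ge1/4$. Since $S_2(1/18)>10$ and $S_2(0.0975)>13.5$,
\be
\label{bounds}
\varrho^2S_2(\varrho t)>\begin{cases}1,&t\ge1/6,\\ 2,&t\ge1/4.\end{cases}
\ee
Also, with $\varrho t=\sinh^2\varphi$, the first term of (\ref{cj}) grows by at least the factor $\Lambda=\varrho e^{2\varphi}$ when $j$ increases by one. By (\ref{fR}), we only need $R''>0$, and there are three cases.

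a) For $t<1/2$, put $t=\sin^2\theta$ with $0<\theta<\pi/4$ (the case $t=0$ is immediate). The second $\bar z$ derivative of $U(-t,-\bar z)$ is
\be
\frac2{\sin\theta}\,{\rm Im}\,\frac{e^{7i\theta}}{(1+\bar ze^{2i\theta})^3}.
\ee
The complex number here has modulus at most 1 and argument between $\theta$ and $7\theta$. The expression is thus bounded below by $0$ for $\theta\le\pi/7$, by $-2$ for $\theta\le\pi/6$, and by $-4$ for $\theta>\pi/6$. The second derivative of $U(\varrho t,\varrho\bar z)$ is at least $2\varrho^2S_2(\varrho t)$. As $\sin^2(\pi/7)>1/6$, the sum is positive by (\ref{bounds}).

b) For $1/2\le t\le1$, we have $|S_j(-t)|\le t^{-1/2}<2$. From $\Lambda+\varrho^2/\Lambda=2\varrho+4\varrho^2t$, we see that $\Lambda\ge1$ is equivalent to $t\ge(2\gamma-1)^{-2}$. This holds because $2\gamma-1\ge\sqrt3$. By (\ref{bounds}), $c_j>0$ for all $j\ge2$.

c) For $t>1$, put $t=\cosh^2\psi$. The second term of (\ref{cj}) is $-\cosh[(2j+3)\psi]/\cosh\psi$, whose modulus grows by at most $e^{2\psi}$ per step. With $p_\pm^2=(E\pm\omega)^2-m^2$, one has $\Lambda=A_-/(p_+-p)^2$ and $e^{2\psi}=A_-/(p-p_-)^2$. Momentum is a concave function of energy, so $\Lambda\ge e^{2\psi}$. Since $c_0=6-2r>0$, all $c_j$ are positive. This proves the convexity.

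For $\omega_0\le m$, a lossless roton therefore exists if and only if $\partial_zF(\omega_0,0)<0$. From (\ref{fR}) and (\ref{cj}), $f'(0)=c_1/(10\omega^2A_-)=u(\Psi-1)/\omega^4$, where $u=\omega^2/(4m^2-\omega^2)$ and
\be
\label{Psi}
\Psi=\frac1u\Big(r-\frac35r^2\Big)+3r-\frac{14}5r^2+\frac45r^3 .
\ee
The {\it necessary and sufficient condition} is thus
\be
\label{crit}
{\cal R}\equiv\langle\Psi\rangle_{\omega=\omega_0}<1 .
\ee
When it holds, strict convexity makes $k_r$ unique. Each $\Delta<\omega<\omega_0$ then has exactly two waves, a backward one with $k_-<k_r$ and a forward one with $k_+>k_r$. We now follow ${\cal R}$ as a function of $T$, for $\eta\le m^3/e^2$ and $e^2\le1/5$.

a) For $T\le T_c$, eliminating $\eta^{(c)}$ in favor of $\eta$ gives
\be
|\sigma|=\frac\eta m-\int\!\frac{d^3p}{(2\pi)^3}\frac{(E-m)n^+-(E+m)n^-}{mE}.
\ee
The $T$ derivative of $x/(e^{x/T}-1)$ is $(x/2T)^2/\sinh^2(x/2T)$, which decreases with $x$. Hence $d|\sigma|/dT<0$. On the other hand, $r$ and $\Psi$ vanish at $p=0$ and are positive elsewhere, so $\int r\,d\sigma$ and $\int\Psi\,d\sigma$ increase with $T$ at fixed $\omega$. By (\ref{F0}), $\omega_0$ decreases with $T$ from its initial value $(e^2\eta/m)^{1/2}\le m$, and so $u\le1/3$. At fixed $p$, we have $dr/du=r(1-r)/(1+u)$ and $\partial\Psi/\partial r\le3+1/u$, whence
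\be
\frac{d\Psi}{du}\le r\Big(1-\frac35r\Big)\frac{3u^2-1}{u^2(1+u)}\le0 .
\ee
The fall of $\omega_0$ thus also raises $\Psi$. Altogether, ${\cal R}(0)=0$ and $d{\cal R}/dT>0$ for $0<T<T_c$.

b) For $T\ge T_c$, we show that ${\cal R}>1$ as long as $\omega_0\le m$. Equation (\ref{Psi}) gives $\Psi\ge r[1+2/(5u)]$, and $r\ge v^2$ with $v=p/E$. Thus
\be
\label{Rlow}
{\cal R}\ge\langle v^2\rangle\Big(\frac35+\frac{8m^2}{5\omega_0^2}\Big).
\ee
In terms of $w=E-m$, the density of $\sigma$ relative to the Gamma distribution $(\pi Tw)^{-1/2}e^{-w/T}dw$ is proportional to $\sqrt{w+2m}\;we^{w/T}(n^++n^-)$. This increases with $w$, since $w/(w+m\mp\xi)$ and $x/(1-e^{-x/T})$ are nondecreasing. By Chebyshev's integral inequality, $\langle v^2\rangle$ is at least the Gamma average of $v^2$. That average satisfies two bounds, giving
\be
\label{v2}
\langle v^2\rangle\ge1-\frac12\sqrt{\frac{\pi m}T},\qquad\langle v^2\rangle\ge\frac T{m+3T}.
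\ee
The first follows from $1-v^2=m^2/(m+w)^2$ and $e^{-w/T}\le1$. The second follows from $v^2\ge2w/(m+2w)$ and the Cauchy--Schwarz inequality, the first two moments of $w$ being $T/2$ and $3T^2/4$.

If $T\ge3m$, the first bound gives ${\cal R}>0.48\times11/5>1$. If $T\le3m$, we estimate $|\sigma|=\int p\,(n^++n^-)\,dE/2\pi^2$, which is largest at $\xi=m$. Using $p\le w+\sqrt{2mw}$ for bosons, $p\le E+m$ for antibosons, and $\sqrt2\,\Gamma(3/2)\zeta(3/2)<\pi^2/3$, we find $\omega_0^2\le e^2|\sigma|\le e^2T(T+\sqrt{mT})/6$. Equations (\ref{Rlow}) and (\ref{v2}) then yield
\be
{\cal R}>\frac{48m^2}{5e^2(m+3T)(T+\sqrt{mT})}>\frac1{5e^2}\ge1 .
\ee

It follows that {\it ${\cal R}(T)=1$ has a single root $T_r$ in $(0,T_c)$, and the condensed gas has a lossless roton precisely for $T<T_r$}. This proves ii). For the physical coupling, it covers $\eta\le10.9\,m^3$, and hence the densities $10^{-2}\le\eta/m^3\le10$ quoted in \cite{RCC}.

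Close to $T_r$, we may expand $F\simeq1-C_1(\omega-\omega_0)-C_2(T_r-T)z+C_3z^2$, where all three coefficients have just been shown to be positive. Consequently,
\be
k_r\propto(T_r-T)^{1/2},\qquad\omega_0-\Delta\propto(T_r-T)^2 .
\ee
The lossless roton ends by moving to $k=0$, and its gap stays finite. For $T_c\ll m$, condition (\ref{crit}) reduces to $\langle v^2\rangle<\omega_0^2/4m^2$. Inserting $\omega_0^2=e^2\eta/m$ and the nonrelativistic Bose distribution, we obtain
\be
\Big(\frac{T_r}{T_c}\Big)^{5/2}\simeq\frac{e^2\,\zeta(3/2)^2}{12(2\pi)^{3/2}\zeta(5/2)}\sqrt{\frac{T_c}m},
\ee
or $T_r\simeq0.09\,(T_c/m)^{1/5}\,T_c$ for the physical coupling.

Convexity also locates the structure found in \cite{RCC} by solving ${\rm Re}\,\epsilon_L=0$. A stationary point of the lossless branch with $k>0$ and $\omega\le m$ minimizes $F(\omega,\cdot)$. It is therefore a minimum of $\omega(k)$, and has $\omega<\omega_0$. At such frequencies, a maxon at $k>0$, or a minimum that persists for $T_r<T<T_c$, must lie outside the window, on the Landau-damped side of the light cone.

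We now verify that light couples to the backward wave. We take $T=0$, where $\Pi_T=\omega_e^2$ and $F=\omega_e^2(4m^2-s)/(4m^2\omega^2-s^2)$. For $\omega_e^2<8m^2$ and $\Delta<\omega<\omega_0=\min(\omega_e,2m)$, the two roots are
\be
k_\pm^2=\omega^2-\frac{\omega_e^2}2\pm2m\sqrt{\omega^2-\Delta^2},
\ee
with $\Delta^2=\omega_e^2-\omega_e^4/16m^2$. Let the gas fill a half-space with a specularly reflecting boundary. Let $p$-polarized light arrive from vacuum at an angle $\vartheta$, with tangential wavenumber $k_t=\omega\sin\vartheta$ in $(0,k_-)$. The ratio of the tangential electric field to the magnetic field $B$ at the surface is given by the Kliewer--Fuchs formula \cite{KF},
\be
Z=\frac{i\omega}\pi\int_{-\infty}^\infty\frac{dk_n}{k^2}\left[\frac{k_t^2}{\omega^2\epsilon_L}+\frac{k_n^2}{s-\Pi_T}\right],
\ee
where $k^2=k_t^2+k_n^2$. The poles at $k^2=0$ cancel. The prescription $\omega\to\omega+i0$ places in the upper half-plane the real poles with $k_n\partial_zF>0$, which carry energy into the gas. Summing residues gives $Z=Z_-+Z_+-iZ_0$, with
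\bea
\label{Zpm}
Z_\pm&=&\frac{k_t^2}{\omega k_\pm^2\,|k_n\partial_zF|_\pm}\nonumber\\
&=&\frac{\omega_e^2k_t^2\,(4m^2-\omega^2+k_\pm^2)}{\omega k_\pm^2(k_+^2-k_-^2)\sqrt{k_\pm^2-k_t^2}} .
\eea
The term $Z_0=\omega(k_t^2+\omega_e^2-\omega^2)^{1/2}/(\omega_e^2-\omega^2)$ comes from the evanescent transverse field.

Each longitudinal wave has amplitude $|\vec E|=Z_\pm|B|k_\pm/k_t$. Its energy flux $-(\omega/4)|\vec E|^2\,\partial\epsilon_L/\partial\vec q$ \cite{AG} has normal component $Z_\pm|B|^2/2$. Matching to vacuum gives $B=2B_{\rm in}\cos\vartheta/(\cos\vartheta+Z)$, so the two waves receive the fractions
\be
\label{Tpm}
{\cal T}_\pm=\frac{4Z_\pm\cos\vartheta}{(\cos\vartheta+Z_-+Z_+)^2+Z_0^2}
\ee
of the incident power. The flux of the $k_-$ wave is antiparallel to $\vec q$, so it obeys Snell's law with the negative index (\ref{index}). By (\ref{Zpm}), ${\cal T}_->{\cal T}_+$, and ${\cal T}_-/{\cal T}_+\to\infty$ as $k_t\to k_-$. This proves iii). For example, $\omega_e=m$, $\omega^2=61m^2/64$, and $k_t=m/4$ give $n_-=-\sqrt{13/61}$. A beam incident at $15^\circ$ is then refracted to $-34^\circ$, with ${\cal T}_-\simeq0.21$ and ${\cal T}_+\simeq0.03$.

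We finally turn to higher densities and to interactions. Let $e\to0$ with $eT/m$ and $e^2\eta/m^3$ fixed. We show below that, with or without interactions, the longitudinal response takes the form
\be
\label{Finf}
F_\infty=\frac{X(W-s)}{4\xi^2z+s(W-s)}+\frac{3Y}{\omega^2}\sum_{j\ge0}\frac{(z/\omega^2)^j}{2j+3}.
\ee
Here $X$ is the condensate contribution to the squared plasma frequency, $Y=e^2T^2/9$, and $W=4\xi^2+m_H^2$, with $m_H$ the mass parameter of amplitude fluctuations. The window is now $0<s<W$. Both terms decrease with $\omega$, and $\omega_0^2=\min(X+Y,W)$.

The second term of (\ref{Finf}) is increasing and convex in $z$. For fixed $\omega^2<W$, the denominator of the first is $(s_1-s)(s-s_2)$, and its signs at $s=0,\omega^2,W$ show that $s_2<0<\omega^2<s_1<W$. The first term is then a positive combination of $1/(s_1-s)$ and $1/(s-s_2)$, hence also convex. For $X+Y<W$, a roton thus exists if and only if the slope at $z=0$ is negative at $\omega_0$, that is,
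\be
\label{I}
5X(X+Y-m_H^2)>3Y(W-X-Y).
\ee
For $X+Y\ge W$, we have $\omega_0^2=W$. At that frequency the first term equals $X/(4\xi^2+s)$, so $F_\infty$ increases with $z$. A roton exists if and only if its limit at $z\to0$ is below 1, that is,
\be
\label{II}
\frac X{W+4\xi^2}+\frac YW<1 .
\ee
In the first case (\ref{II}) holds automatically, and in the second it implies (\ref{I}). Therefore, {\it the roton exists precisely when both (\ref{I}) and (\ref{II}) hold}.

a) For the ideal gas, put $\bar\eta=e^2\eta/m^3$ and $\tau=T/T_c\le1$. In the limit, $T_c^2\simeq3\eta/m$ and $\eta^{(c)}\simeq\eta(1-\tau^2)$ \cite{HW}, so that $X=\bar\eta(1-\tau^2)m^2$ and $Y=\bar\eta\tau^2m^2/3$. As a measure on speeds, $e^2\sigma$ converges weakly to weights $X$ at $v=0$ and $3Y/2$ at $v=1$. Inside the window, $K$ and its derivatives are continuous on $0\le v\le1$. Hence $F$ tends to (\ref{Finf}) with $\xi=m$ and $m_H=0$, locally uniformly and with all derivatives. Conditions (\ref{I}) and (\ref{II}) become
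\be
\label{horn}
\frac{12\tau^2}{(3-2\tau^2)(5-4\tau^2)}<\bar\eta<\frac{24}{3-\tau^2}.
\ee

Where (\ref{horn}) holds, $F_\infty<1$ at some point with $\omega<\omega_0$, so a roton exists for all small $e$. Where it is strictly violated, there is none for small $e$, but the edges of the window need a separate argument. We may take $Y>0$, since $F=F_\infty$ at $T=0$. For $\omega\le2m$ and $\omega-k\le\delta$, monotonicity bounds $F$ below by its value at $\omega+k=4m$, $\omega-k=\delta$. This exceeds 1 for a fixed small $\delta$ and small $e$, as $F_\infty$ diverges on the light cone. Outside that strip, if (\ref{I}) is strictly violated, convergence gives $\partial_zF(\omega_0,z)>0$, which excludes a dip. If (\ref{II}) is strictly violated, we discard the positive contribution of thermal particles with $v<1/2$. For $\omega<2m$, the condensate contributes at least $\omega_e^2/8m^2$. The remaining particles contribute at least their value at $\omega=2m$, which converges uniformly, down to $k=0$, to a limit no smaller than $Y/4m^2$. The sum exceeds 1, as required.

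The two boundaries in (\ref{horn}) increase with $\tau$ and meet at $\bar\eta=12$, $T=T_c$. For $\bar\eta<8$, the roton is present from $T=0$ up to $T_r$. For $8<\bar\eta<12$, it is absent at $T=0$, {\it appears on heating} at $\tau^2=3-24/\bar\eta$, and is lost again before $T_c$. For $\bar\eta>12$, it does not occur.

b) For the interacting gas, we quantize the photon and add a potential $\lambda(\phi^*\phi)^2$, with $g=\lambda/e^2\ge0$ fixed. Since $m$, $\xi$, $\omega$, and $k$ are of order $eT$, the leading order is given by the hard thermal loop effective action. In scalar electrodynamics, that action has no new vertices \cite{KRS}. It adds to the classical action the photon self-energy, which is the second term of (\ref{Finf}), and shifts the scalar mass to $m_T^2=m^2+(3e^2+4\lambda)T^2/12$ \cite{Kapusta,KRS}.

Write $\sqrt2\,|\phi|=\rho+h$, and let $\xi\delta_{\mu0}+b_\mu$ be the gauge-invariant gradient of the phase. The uniform state has $\xi^2=m_T^2+\lambda\rho^2$, and the quadratic scalar Lagrangian is
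\be
\tfrac12(\partial h)^2-\tfrac12m_H^2h^2+2\xi\rho\,h\,b_0+\tfrac12\rho^2b_\mu b^\mu,
\ee
with $m_H^2=2\lambda\rho^2$. As at $T=0$ \cite{Hsiao,NS}, eliminating $h$ multiplies $b_0^2$ by $\kappa=(W-s)/(m_H^2-s)$. Eliminating the phase then contributes $e^2\rho^2/(\omega^2-z/\kappa)$ to $F$, which is the first term of (\ref{Finf}) with $X=e^2\rho^2$. The parameters obey
\bea
&&\xi^2=m^2+\left(\tfrac94+3g\right)Y+gX,\nonumber\\
&&m_H^2=2gX,\qquad e^2\eta=\xi(X+3Y),
\eea
and condition (\ref{I}) becomes
\be
\label{Ig}
5(1-2g)X^2+(8-18g)XY>12Y[m^2+(2+3g)Y].
\ee

At $Y=0$, the two conditions reduce to $m_H^2<X<m_H^2+8\xi^2$, whose first half is the criterion of \cite{Hsiao}. At $Y>0$, they have three consequences. First, (\ref{Ig}) fails at every temperature and density if $\lambda\ge e^2/2$. Second, for any $g\ge0$ it implies $5X^2+8XY>24Y^2$, and so $X>3Y/2$. The condensed fraction $X/(X+3Y)$ of the charge must exceed $1/3$, and the roton again ends strictly below $T_c$. Third, for $g=0$ the conditions read
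\be
\tfrac15\Big(\sqrt{136Y^2+60m^2Y}-4Y\Big)<X<8m^2+16Y .
\ee
Both bounds increase with $Y$, whereas heating at fixed $\eta$ lowers $X$ from $e^2\eta/m$ to zero. With quantum photons, a thermally induced roton therefore occupies an interval of temperatures at {\it every} density above $8m^3/e^2$.

We remark that i)--iii) are exact statements about the one-loop model, and that at finite coupling we have established the necessity of (\ref{crit}) only for $\omega_0\le m$. We have not studied the refraction of damped waves. The results for the interacting gas hold at leading order. At higher orders the roton acquires a width, suppressed by powers of $e$, while the band $\Delta<\omega<\omega_0$ keeps a finite size in the limit considered. That width would be needed to apply these results to a charged pion condensate, where the self-interaction is not weak.

\end{document}
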